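\documentclass{elsart}
\usepackage{amsmath,amsfonts}

\begin{document}

\begin{frontmatter}

\title{Measuring short-time misfit to break all analytic types of binary chaotic modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary modulation of a secret parameter is a standard way of hiding a message in a chaotic signal. \'Alvarez and Li broke three such systems numerically by tracking the short-time period of the ciphertext. This letter presents an attack that is proved to work for every finite-dimensional analytic generator. Any switch of the plaintext that can be noticed within a fixed delay by a receiver knowing the key and the exact state is also found without the key, at a noise level smaller by only a constant factor. The factor does not depend on the key, the state or the modulation depth, and it stays bounded however short the bits are. The key need not be identifiable. For polynomial generators the running time is polynomial in the key precision. When the equations are unknown, an explicit linear filter recovers the message with a logarithmic loss, which is shown to be unavoidable. The results are applied to the Lorenz, R\"ossler and Chua systems.
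\end{abstract}

\end{frontmatter}

\section{Introduction}

The discovery of chaos synchronization \cite{pecora} led to a long series of analog ciphers, surveyed in \cite{survey}. In one of the main classes, the plaintext bit selects one of two secret parameter vectors of a chaotic generator, and a scalar output of the generator is transmitted. The receiver may rely on complete synchronization \cite{cuomo}, phase synchronization \cite{chen} or an adaptive observer \cite{feki}.

\'Alvarez and Li \cite{AL} attacked one system of each kind by measuring the time that the orbit spends in a nearly periodic region of the attractor. Their method needs no key. However, the region is chosen by hand for each attractor, a bit must last at least one rotation, the two periods must differ visibly, and success is established by simulation. Other attacks, reviewed in Sec.~\ref{sec:comparison}, rely on particular statistics, on identifiable parameters or on training data. They leave open whether a better generator, a weaker modulation or a faster bit rate could give the owner of the key a large advantage.

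This letter bounds that advantage for all analytic generators. We measure the \emph{short-time misfit}, the distance from a short piece of ciphertext to the signals that the generator can produce without switching. Three results are obtained.
\begin{enumerate}
\item The misfit reveals every switch at a noise level within a constant factor of the best that any receiver with bounded delay can tolerate (Theorem~1).
\item For a polynomial generator and $\ell$ bits of precision, the test costs a polynomial in $\ell$ (Theorem~2).
\item Suppose that the equations are unknown and that a switch makes the $\nu$-th derivative of the ciphertext jump by $\gamma$. For bits of duration $T$, the tolerable noise is then exactly of order $\gamma\min\{T,1/\log(1/\gamma)\}^{\nu}$ as $\gamma\to0$ (Theorems~3 and~4).
\end{enumerate}
Looking for switching events is not a new idea \cite{storm}, and the algebraic tool used below, an ascending chain of ideals, comes from \cite{NY,RY}. The contribution lies in the guarantees. No simulations are reported.

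The method and its proofs are given in Sec.~\ref{sec:method}. Sec.~\ref{sec:examples} treats the three systems of \cite{AL}, Sec.~\ref{sec:comparison} discusses other attacks, and Sec.~\ref{sec:conclusion} summarizes the results.

\section{Measuring the short-time misfit}
\label{sec:method}

\subsection{The transmitter and the best receiver}

The transmitter is
\begin{equation}\label{eq:tx}
\dot x=f(x,\theta_{i(t)}),\qquad y(t)=h(x(t),\theta_{i(t)}),
\end{equation}
with state $x\in\mathbb R^d$ and key $\theta_0,\theta_1\in\mathbb R^m$. The plaintext $i(t)\in\{0,1\}$ is any signal whose switches are at least $T$ apart. The functions $f$ and $h$ are real analytic on an open set $U\subset\mathbb R^{d+m}$. A compact set $K\subset U$ contains $(x(t),\theta_0)$ and $(x(t),\theta_1)$ at all times, for all admissible keys, plaintexts and initial states. Secret filters, oscillators and output distortions are included whenever they are analytic and have finitely many variables.

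The attacker knows $f,h,K,T$ and a noise bound $\varepsilon$, and observes a measurable signal $\tilde y$ with $|\tilde y-y|\le\varepsilon$. The bit clock is not needed. Switches within one test window of the ends of the record are disregarded.

Let a switch occur at $t_*$. Write $g_-$ and $g_+$ for the outputs obtained from the state $x(t_*)$ by keeping the old bit and the new bit, respectively. For a delay $H>0$, put
\begin{equation}
D_H(t_*)=\max_{t_*\le t\le t_*+H}|g_+(t)-g_-(t)|.
\end{equation}
If $\varepsilon\ge D_H(t_*)/2$, both plaintexts can produce the received signal $(g_++g_-)/2$ on this interval. Hence \emph{no receiver can be sure of the switch by time $t_*+H$ unless $\varepsilon<D_H(t_*)/2$}, even if it knows the key, $t_*$ and $x(t_*)$. This is our benchmark.

\subsection{The test}

Write $p=(x,\theta)$ and $F(p)=(f(p),0)$. Let $G(p,t)$ be the output at time $t$ of the solution of $\dot p=F(p)$ that starts at $p$. Define $h_0=h$ and $h_{j+1}=F\cdot\nabla h_j$, so that $h_j$ gives the $j$-th time derivative of this output. Fix a compact neighborhood $K'\subset U$ of $K$, and $t_K>0$ such that solutions starting in $K$ stay in $K'$ for $|t|\le t_K$.

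\medskip\noindent\textbf{Lemma 1.} \emph{There are an integer $N\ge0$ and a number $B\ge1$ such that, for all $p,q\in K'$,}
\begin{equation}\label{eq:chain}
|h_{N+1}(p)-h_{N+1}(q)|\le B\max_{0\le j\le N}|h_j(p)-h_j(q)|.
\end{equation}

\noindent\emph{Proof.} Put $E_j(p,q)=h_j(p)-h_j(q)$. Then $E_{j+1}$ is the derivative of $E_j$ along the field $(F(p),F(q))$. The ring of germs of real analytic functions at a point is Noetherian. So every point of $K'\times K'$ has a neighborhood on which $E_{k+1}=\sum_{j\le k}c_jE_j$, for some $k$ and some analytic $c_j$. Differentiating along the field and substituting, we express every later $E_l$ in the same form on the same neighborhood. Shrink each neighborhood to a compact one and take a finite subcover. Let $N$ be the largest $k$ that occurs. The finitely many coefficients representing $E_{N+1}$ are bounded, which gives $B$. \hfill$\Box$

\medskip
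This is the argument of \cite{NY}, applied to two copies of the generator with independent keys. For polynomial $f$ and $h$, admissible values of $N$ and $B$ can be computed with Gr\"obner bases. Set
\begin{equation}
\Lambda=(2N+2)^{N+1},\qquad w_0=\min\Big\{\frac{t_K}{3},\frac1{6\Lambda B}\Big\},
\end{equation}
and write $\|u\|_{t,w}=\max_{0\le j\le N}w^j|u^{(j)}(t)|$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $u$ be the difference of the outputs of two solutions of $\dot p=F(p)$ that stay in $K'$ on an interval $I$.}

\emph{(a) If $0<w\le1/B$ and $s,t\in I$, then $\|u\|_{t,w}\le e^{|t-s|/w}\|u\|_{s,w}$.}

\emph{(b) Let $0<w\le w_0$, and divide $[s,s+w]\subset I$ into $N+1$ equal cells. If the average of $u$ over each cell has modulus at most $V$, then $\|u\|_{s,w}\le2\Lambda V$.}

\medskip\noindent\emph{Proof.} Since $w\le1$, Eq.~(\ref{eq:chain}) gives $w^N|u^{(N+1)}(t)|\le B\|u\|_{t,w}$. Thus each component of $(u,wu',\dots,w^Nu^{(N)})$ has derivative at most $\|u\|_{t,w}/w$ in modulus. Gronwall's inequality gives (a).

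For (b), let $P(z)$ be the Taylor polynomial of degree $N$ of $u(s+wz)$ at $z=0$. By (a), the remainder on $[0,1]$ is at most $eBw\|u\|_{s,w}$. The cell averages of $P$ are therefore bounded by $V'=V+eBw\|u\|_{s,w}$. So the primitive $\Pi(z)=\int_0^zP$, of degree at most $N+1$, is bounded by $V'$ at the nodes $z_k=k/(N+1)$, $0\le k\le N+1$.

The Lagrange basis polynomial for $z_k$ has a denominator of modulus $k!\,(N+1-k)!/(N+1)^{N+1}$. Every derivative of its numerator at $0$ is at most $(N+1)!$ in modulus. Summing over $k$ gives $|\Pi^{(l)}(0)|\le\Lambda V'$ for all $l$. Since $\Pi^{(j+1)}(0)=w^ju^{(j)}(s)$, we obtain
\[
\|u\|_{s,w}\le\Lambda V+e\Lambda Bw\|u\|_{s,w}.
\]
Finally, $e\Lambda Bw\le e/6<1/2$. \hfill$\Box$

\medskip
The attack is as follows. Cut the time axis into blocks of length $w\le\min\{w_0,T/5\}$, and each block into $N+1$ equal cells. In the window $W_k=[kw,(k+3)w]$, measure the averages $a_1,\dots,a_{2N+2}$ of $\tilde y$ over the cells of the first and third blocks. Let $a_j(p)$ be the corresponding averages of $G(p,t-kw)$. The short-time misfit is
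\begin{equation}
V_k=\min_{p\in K}\ \max_j|a_j-a_j(p)|.
\end{equation}
An alarm is raised if $V_k>2\varepsilon$ and is not raised if $V_k\le\varepsilon$. Either answer is allowed in between.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $H\ge w$ and}
\begin{equation}\label{eq:kappa}
\kappa=\frac{e^{-BH}}{180\,\Lambda}\Big(\frac wH\Big)^{N}.
\end{equation}
\emph{The following hold for every key, state, plaintext and noise.}

\emph{(i) If the interior of $W_k$ contains no switch, then $V_k\le\varepsilon$.}

\emph{(ii) If a switch $t_*$ lies in the middle block of $W_k$, with $D_H(t_*)>0$ and $\varepsilon\le\kappa D_H(t_*)$, then $V_k>2\varepsilon$.}

\medskip\noindent\emph{Proof.} For (i), take for $p$ the true state and parameter at the start of the window.

For (ii), let $g(t)=G(p,t-kw)$ attain the minimum $V_k$. The solutions that produce $g$, $g_-$ and $g_+$ stay in $K'$ throughout $W_k$, because $3w\le t_K$. The window contains no other switch, so $y=g_-$ inside the first block and $y=g_+$ inside the third. The cell averages of $g-g_-$ on the first block, and of $g-g_+$ on the third, are thus at most $V_k+\varepsilon$ in modulus. Apply Lemma~2(b) to each difference, and move both estimates to $t_*$ by Lemma~2(a). The triangle inequality gives
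\[
\|g_+-g_-\|_{t_*,w}\le2\Lambda(e^2+e)(V_k+\varepsilon)\le21\Lambda(V_k+\varepsilon).
\]
Let $w'=\min\{H,1/B\}\ge w$. Changing the scale from $w$ to $w'$ multiplies the left side by at most $(H/w)^N$. For $t\ge t_*$ both $g_-$ and $g_+$ are admissible ciphertexts, so their solutions stay in $K$. Lemma~2(a) at scale $w'$, with $H/w'\le1+BH$, now yields
\[
D_H(t_*)\le58\,\Lambda\,e^{BH}(H/w)^N(V_k+\varepsilon).
\]
Hence $V_k+\varepsilon>3\kappa D_H(t_*)\ge3\varepsilon$. \hfill$\Box$

\medskip
To recover the message, skip the two windows that follow each retained alarm. A switch interior to $W_k$ is interior to no window after $W_{k+2}$. Since $T\ge5w$, the next switch lies beyond $W_{k+2}$. So the retained alarms belong to distinct true switches, and they include all switches that satisfy the noise condition in (ii). The center of the window locates the switch to within $3w/2\le0.3\,T$.

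If all switches satisfy that condition, toggling a bit at each retained alarm reproduces $i(t)$ or its complement, except within $3w/2$ of the switches. The complement cannot be excluded in general, since $\theta_0$ and $\theta_1$ can be exchanged.

Take $w=\min\{w_0,T/5\}$ and allow the receiver a delay of $L\ge1$ bits, $H=LT$. For all $T\le T_{\max}$, the factor $\kappa$ is then bounded below by a positive constant that depends only on $f,h,K,L$ and $T_{\max}$. The minimizing $p$ may be far from the true key. The proof never uses closeness of keys, and this is why identifiability is not needed.

The same comparison holds in white Gaussian noise of intensity $\sigma_0^2$. The proof uses only that the measured averages are accurate to $\varepsilon$. Each has variance $\sigma_0^2(N+1)/w$, so this holds in a given window with probability at least $1-\delta$ when
\[
\varepsilon=\sigma_0\sqrt{\frac{2(N+1)}{w}\,\ln\frac{4N+4}{\delta}}.
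\]
A receiver choosing between the known, equally likely signals $g_\pm$ errs with probability at least $Q(\sqrt H D_H/(2\sigma_0))$, where $Q$ is the Gaussian tail. An error probability $\delta\le0.1$ therefore requires $\sigma_0=O(\sqrt H D_H/\sqrt{\ln(1/\delta)})$. The attacker's condition $\varepsilon\le\kappa D_H$ has the same form, so the gap is a bounded number of decibels, uniformly in $\delta$.

\subsection{The cost of the test}

Computing $V_k$ on a grid would amount to exhaustive key search, with a cost exponential in the precision. This can be avoided.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix polynomials $f,h$ with rational coefficients and a box $K$ with rational vertices. After $w_0$ is decreased once, if necessary, the test can be performed in $\ell^{O(d+m)}$ bit operations whenever $w$, $\varepsilon>0$ and the $a_j$ are rationals of at most $\ell$ bits. The implied multiplicative constant depends on $f,h,K$.}

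\medskip\noindent\emph{Proof.} By Cauchy's existence theorem and compactness, there are $\rho_0$ and $M_0$ such that $G(p,\cdot)$ is holomorphic and bounded by $M_0$ on $|t|\le\rho_0$ for all $p\in K$. Require $3w_0\le\rho_0/2$. On the window, $\sum_{k\le J}h_k(p)t^k/k!$ differs from $G(p,t)$ by at most $M_02^{-J}$, which is at most $\varepsilon/2$ for some $J=O(\ell)$.

The polynomial $h_k$ has degree $O(k)$ and coefficients of $O(k\log k)$ bits. Thus the cell averages $a_j^J(p)$ of the truncated series have degree $O(\ell)$, have coefficients of polynomial length, and can be computed within the stated time. Consider the sentence
\[
\exists\,p\in K:\quad|a_j-a_j^J(p)|\le3\varepsilon/2\quad(1\le j\le2N+2).
\]
It is true if $V_k\le\varepsilon$ and false if $V_k>2\varepsilon$. We raise an alarm when it is false. By Renegar's theorem \cite{renegar}, the solvability of $s$ polynomial inequalities of degree at most $D$ in $v$ real variables is decided in $(sD)^{O(v)}$ bit operations, times a quasi-linear factor in the coefficient length. Here $s$ is fixed, $D=O(\ell)$ and $v=d+m$. \hfill$\Box$

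\medskip
Rounding of the measurements counts as noise. All coefficients of the generator may be placed in $\theta$, so Theorems~1 and~2 need only bounds on its dimension, degree, coefficients and state.

\subsection{A linear filter for unknown equations}

We now drop even that knowledge. Let $\nu\ge1$ be such that $h_j(x,\theta_0)=h_j(x,\theta_1)$ for all $j<\nu$. Then $y,\dots,y^{(\nu-1)}$ are continuous, and at a switch from $0$ to $1$ the derivative $y^{(\nu)}$ jumps by
\[
\gamma(t)=h_\nu(x(t),\theta_1)-h_\nu(x(t),\theta_0).
\]
Fix $t$, let $x^0(s)$ be the trajectory through $x(t)$ with the bit frozen at $i(t)$, and put $v(s)=h_\nu(x^0(s),\theta_{i(t)})$. There are $\rho\le\min\{1,t_K\}$ and $M$, uniform on $K$, such that $v$ is holomorphic and bounded by $M$ on $|s|\le\rho$. Away from the switches,
\[
y^{(\nu)}(t+s)=h_\nu(x(t+s),\theta_{i(t)})+\gamma(t+s)\,[i(t+s)-i(t)].
\]
Let $\Delta=|\theta_1-\theta_0|$ be the modulation depth. Gronwall's inequality gives $|x(t+s)-x^0(s)|=O(\Delta|s|)$. Both $\gamma$ and $\dot\gamma$ are $O(\Delta)$, because $h_\nu$ and its gradient are Lipschitz on $K'$. So there is $\Gamma=O(\Delta)$ such that $|\gamma(t)|\le\Gamma$ and
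\begin{equation}\label{eq:A0}
\big|y^{(\nu)}(t+s)-v(s)-\gamma(t)[i(t+s)-i(t)]\big|\le\Gamma|s|/\rho\qquad(|s|\le\rho).
\end{equation}
Applying this at a switch, with the old bit frozen, and integrating $\nu$ times gives
\begin{equation}\label{eq:Dup}
D_H\le2\Gamma H^\nu\qquad(H\le\rho).
\end{equation}

Choose the smallest jump to be detected, $0<\gamma_0\le\min\{\Gamma,M\}$. The Taylor polynomial of $v$ of degree $n=\lceil\log_2(16M/\gamma_0)\rceil$ has error at most $M2^{-n}\le\gamma_0/16$ on $|s|\le\rho/2$. The ciphertext therefore has the following property, which is all that the filter uses.

\medskip\noindent\textbf{(A)} The function $y^{(\nu-1)}$ is locally Lipschitz. For every $t$ there are a polynomial $P$ of degree at most $n$ and a number $\gamma(t)$, with $|\gamma(t)|\le\Gamma$, such that for almost every $|s|\le\rho/2$
\[
y^{(\nu)}(t+s)=P(s)+\gamma(t)\,i(t+s)+e(s),\qquad|e(s)|\le\frac{\gamma_0}{16}+\frac{\Gamma|s|}{\rho}.
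\]

The filter depends only on $\nu,n,\rho,\Gamma,\gamma_0$ and $T$. Define
\begin{gather*}
\tau=\min\Big\{\frac T4,\frac{\gamma_0\rho}{64\,n\Gamma}\Big\},\qquad
\psi_k=\frac{(2k-1)\pi}{2n},\qquad
\lambda_k=\frac{(-1)^{k+1}}{4n\sin^2(\psi_k/2)},\\
z(t)=\Big(\frac\nu\tau\Big)^{\nu}\sum_{j=0}^{\nu}(-1)^{\nu-j}\binom\nu j\,\tilde y\Big(t-\frac\tau2+\frac{j\tau}\nu\Big).
\end{gather*}
Let $\bar z(t)$ be the average of $z$ over $[t-\tau/2,t+\tau/2]$. The output is
\begin{equation}\label{eq:S}
S(t)=z\Big(t+\frac\tau2\Big)-z\Big(t-\frac\tau2\Big)-\frac{4\tau}\rho\sum_{k=1}^{2n}\lambda_k\,\bar z\Big(t+\frac\rho4\sin\psi_k\Big).
\end{equation}
The first two terms measure the jump, and the sum removes the chaotic background.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (A), with $n\ge1$ and $\gamma_0\le\Gamma$, and let}
\begin{equation}\label{eq:eps}
\varepsilon\le\frac{\gamma_0}{10}\Big(\frac{\tau}{2\nu}\Big)^{\nu}.
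\end{equation}
\emph{Then $|S(t_*)|>\gamma_0/2$ at every switch with $|\gamma(t_*)|\ge\gamma_0$. Conversely, if $|S(t)|>\gamma_0/2$, there is a switch in $(t-\tau,t+\tau)$. It goes from $0$ to $1$ if $S(t)\gamma(t)>0$, and from $1$ to $0$ otherwise.}

\medskip\noindent\emph{Proof.} We use the interpolation formula of M.~Riesz \cite{DL}: every trigonometric polynomial $R$ of degree at most $n$ satisfies $R'(0)=\sum_k\lambda_kR(\psi_k)$, and $\sum_k|\lambda_k|=n$. Put $\eta=4n\tau/\rho$, so that $\eta\le\gamma_0/(16\Gamma)\le1/16$.

Without noise, $z(t)$ is the average of $y^{(\nu)}$ against a B-spline probability density supported on $[t-\tau/2,t+\tau/2]$. The first two terms of Eq.~(\ref{eq:S}) therefore involve only $|s|\le\tau$. The last term involves $|s|\le\rho/4+\tau\le\rho/2$, and its coefficients have total modulus $\eta$. By linearity we can treat the parts of (A) separately.

For the part $P$, the function $\bar z$ is a polynomial of degree at most $n$, and the first two terms equal $\tau\bar z'(t)$. Riesz's formula for $R(\psi)=\bar z(t+(\rho/4)\sin\psi)$ shows that the last term cancels them.

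The part $e$ contributes at most
\[
(2+\eta)\frac{\gamma_0}{16}+\frac{2\Gamma\tau}{\rho}+\frac{\eta\Gamma}{2}\le(2+\eta)\frac{\gamma_0}{16}+\eta\Gamma.
\]
The part $\gamma(t)i(t+s)$ contributes at most $\eta\Gamma$ to the last term. To the first two it contributes $\gamma(t)\chi(t)$, where $\chi(t)$ is the difference of the averages of $i$ to the right and to the left of $t$. The noise contributes at most $(2+\eta)(2\nu/\tau)^\nu\varepsilon\le(2+\eta)\gamma_0/10$. Altogether,
\[
|S(t)-\gamma(t)\chi(t)|\le\Big[\frac18+\frac{33}{16}\Big(\frac1{16}+\frac1{10}\Big)\Big]\gamma_0<0.47\,\gamma_0.
\]
The interval $(t-\tau,t+\tau)$ contains at most one switch. If it contains none, $\chi(t)=0$. Otherwise $\chi(t)\ge0$ for an upward switch and $\chi(t)\le0$ for a downward one, with $|\chi(t_*)|=1$. All the claims follow. \hfill$\Box$

\medskip
Alarms from one switch are less than $2\tau$ apart, and alarms from different switches are more than $2\tau$ apart, so they can be grouped without ambiguity. For an analytic generator with $\Gamma/\gamma_0$ bounded, Eq.~(\ref{eq:eps}) allows noise of order
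\begin{equation}\label{eq:order}
\gamma_0\min\Big\{T,\frac{\rho}{\ln(2M/\gamma_0)}\Big\}^{\nu}.
\end{equation}
By Eq.~(\ref{eq:Dup}), for short bits this is the order available to the best receiver with a delay of one bit. For longer bits a logarithm is lost. No method that uses only this information can avoid the loss.

\medskip\noindent\textbf{Theorem 4.} \emph{For each $\nu\ge1$ there is $C_\nu$ with the following property. Let $0<\rho\le1$, $T>0$, $\gamma>0$ and $M\ge C_\nu\gamma$. There are two finite-dimensional analytic transmitters that satisfy Eq.~(\ref{eq:A0}) with $\gamma(t)\equiv\gamma$, $\Gamma=C_\nu\gamma$, and $v$ holomorphic and bounded by $M$ on $|s|\le\rho$. When the first sends $0101\dots$ and the second sends $0000\dots$, with bits of duration $T$, their ciphertexts never differ by more than}
\[
2\gamma\min\Big\{T,\frac{2\rho}{\ln(M/\gamma)}\Big\}^{\nu}.
\]

\noindent\emph{Proof.} Write $\partial=d/dt$. Both transmitters have the form $y=u+\mu$, where $u$ is the bounded solution of $(1+\partial)^\nu u=\gamma\,i(t)$ and $\mu$ comes from a bank of free harmonic oscillators. The state of $u$ is $O(\gamma)$, and its equation is linear. So for $C_\nu$ large enough, $u$ satisfies Eq.~(\ref{eq:A0}) for every plaintext and contributes at most $M/2$ to $|v|$.

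In the first transmitter take $\mu=0$ and
\[
i(t)=\frac12+\frac2\pi\sum_{k\ \rm odd}\frac{\sin(k\pi t/T)}{k}.
\]
Let $\Omega=\ln(M/\gamma)/(2\rho)$, and let $i_\Omega$ be the partial sum over $k\pi/T\le\Omega$, including the constant term. The classical bound $|\sum_{k\le J}\sin(kx)/k|\le2$ gives $|i_\Omega|\le3$.

In the second transmitter take $i\equiv0$, so that $u=0$, and $\mu=\gamma(1+\partial)^{-\nu}i_\Omega$. The operator $\partial(1+\partial)^{-1}=1-(1+\partial)^{-1}$ has norm at most $2$ in the supremum norm, so $|\mu^{(\nu)}|\le3\cdot2^\nu\gamma$ on the real line. Bernstein's inequality and Taylor's series bound $\mu^{(\nu)}$ on every disc of radius $\rho$ with real center by
\[
3\cdot2^\nu\gamma\,e^{\Omega\rho}=3\cdot2^\nu\sqrt{M\gamma}.
\]
This is at most $M/2$ if $C_\nu\ge36\cdot4^\nu$.

Let $k_0\ge\max\{1,\Omega T/\pi\}$ be the first omitted index. The two ciphertexts differ by at most
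\[
\frac{2\gamma}\pi\sum_{k\ge k_0}\frac1k\Big(\frac T{k\pi}\Big)^\nu\le\frac{4\gamma}\pi\Big(\frac T{\pi k_0}\Big)^\nu\le2\gamma\min\Big\{T,\frac1\Omega\Big\}^\nu.
\]
This is the stated bound. \hfill$\Box$

\medskip
At half that noise level the two transmissions can produce the same received signal. Thus the order in Eq.~(\ref{eq:order}) is optimal. For $T=1$ the example has $O(\nu+\Omega)$ variables, while $D_1$ is of order $\gamma$. It therefore also shows that the factor in Theorem~1 cannot be independent of the dimension.

\section{Examples}
\label{sec:examples}

We apply the results to the three systems studied in \cite{AL}.

\subsection{Lorenz system with parameter modulation}

The transmitter of \cite{cuomo} sends $y=x_1$, where
\[
\dot x_1=\sigma(x_2-x_1),\qquad\dot x_2=rx_1-x_2-x_1x_3,\qquad\dot x_3=x_1x_2-b_{i(t)}x_3.
\]
Let the secret parameters lie in any compact positive range. The usual function $\Psi=rx_1^2+\sigma x_2^2+\sigma(x_3-2r)^2$ does not involve $b$, and
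\[
\dot\Psi=-2\sigma\big[rx_1^2+x_2^2+b(x_3-r)^2-br^2\big].
\]
This is negative outside a bounded set, whatever the switching. A box $K$ therefore exists for any bounded set of initial states, and Theorems~1 and~2 apply.

If $b_0\ne b_1$, then $D_H>0$ at every switch off the invariant $x_3$ axis. Indeed, suppose that the two continuations have the same $x_1\not\equiv0$. The first two equations and analyticity give the same $x_2$ and $x_3$. The third then gives $x_3\equiv0$ and $x_2\equiv0$, and the second gives $x_1\equiv0$, a contradiction. The remaining case $x_1\equiv0$ forces $x_2\equiv0$. So any finite message sent from a state off the axis is recovered, up to complement, once the noise is small enough. This holds for arbitrarily short bits and arbitrarily close $b_0$ and $b_1$.

For the filter, three differentiations give $\nu=3$ and $\gamma=\sigma(b_1-b_0)x_1x_3$. The quantity $\zeta=x_3-x_1^2/(2\sigma)$ obeys
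\[
\dot\zeta=-b\zeta+\Big(1-\frac b{2\sigma}\Big)x_1^2.
\]
If $b_0,b_1\le2\sigma$, then $\zeta\ge0$ on every trajectory bounded in the past, and hence $|\gamma|\ge|b_1-b_0||y|^3/2$. For the values $\sigma=16$, $b_0=4$, $b_1=4.4$ used in \cite{cuomo}, this reads $|\gamma|\ge0.2|y|^3$. The ciphertext itself thus shows where detection is guaranteed. The sign of $S(t)y(t)$ tells whether $b$ went up or down, so the error caused by a missed switch ends at the next detected one.

\subsection{R\"ossler system with phase synchronization}

The transmitter of \cite{chen} consists of two oscillators,
\begin{gather*}
\dot x_{1,2}=-\omega_{i(t)}y_{1,2}-z_{1,2}+c\,(x_{2,1}-x_{1,2}),\\
\dot y_{1,2}=\omega_{i(t)}x_{1,2}+\alpha y_{1,2},\qquad\dot z_{1,2}=0.2+z_{1,2}(x_{1,2}-10),
\end{gather*}
with $\omega_1-\omega_0=0.02$. Put $X=x_1+x_2$, $Y=y_1+y_2$, $Z=z_1+z_2$ and $R^2=X^2+Y^2$. The ciphertext is the polar angle $\phi$ of $(X,Y)$, which we take unwrapped. The convention of \cite{AL} replaces $\phi$ by $\pi/2-\phi$. We assume that the orbits are bounded and that $R$ is bounded away from zero. These conditions describe normal operation and are not proved here.

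The coupling cancels in $\dot X$, and $\dot\phi=(X\dot Y-Y\dot X)/R^2$ becomes
\begin{equation}\label{eq:phi}
\dot\phi=\omega_{i(t)}+\Big(\alpha\cos\phi+\frac ZR\Big)\sin\phi.
\end{equation}
Thus $\nu=1$ and $\gamma\equiv\omega_1-\omega_0$, independently of the state. With $\gamma_0=|\omega_1-\omega_0|$, Theorem~3 finds every switch and its direction whenever $\varepsilon\le\gamma_0\tau/20$. The attack of \cite{AL} reads at most one bit per rotation, whereas here a rotation may carry any number of bits.

Eq.~(\ref{eq:phi}) also shows that $\dot\phi=\omega_{i(t)}$ exactly whenever $\sin\phi=0$. The period measurement of \cite{AL} therefore has an exact counterpart, valid for every key: read the phase velocity on the axis $Y=0$.

To apply Theorems~1 and~2, adjoin $\phi$ and $\xi=R^{-2}$ to the state, with
\[
\dot\phi=\xi(X\dot Y-Y\dot X),\qquad\dot\xi=-2\xi^2(X\dot X+Y\dot Y).
\]
The enlarged system is polynomial. Its right side does not contain $\phi$, so a multiple of $2\pi$ can be subtracted before each test. The phase then lies in a fixed interval during the window and a bounded delay $H$, which is all that the proofs need. For bounded $T$ this removes the logarithm and gives a tolerance of order $|\omega_1-\omega_0|T$, which is optimal by Eq.~(\ref{eq:Dup}).

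\subsection{Chua's circuit with an adaptive observer}

As described in \cite{AL}, the transmitter of \cite{feki} sends $y=x_3$, where
\[
\dot x_1=\alpha(x_2-x_1)-f_1(x_1),\qquad\dot x_2=x_1-x_2+x_3,\qquad\dot x_3=-\beta_{i(t)}x_2,
\]
and $f_1$ is continuous and piecewise linear. We assume bounded orbits. If $f_1$ is replaced by a polynomial, as in the cubic variant of the circuit, Theorems~1 and~2 apply directly.

The original circuit is not analytic, but Theorem~3 still applies. Here $\nu=1$ and $\gamma=-(\beta_1-\beta_0)x_2$. The vector field is Lipschitz, so the Gronwall argument gives Eq.~(\ref{eq:A0}) with $v=-\beta_{i(t)}x_2^0$ and $\Gamma=O(|\beta_1-\beta_0|)$, for every $\rho\le1$.

On a frozen trajectory, $\ddot x_2=\dot x_1-\dot x_2+\dot x_3$ is Lipschitz in time, even across the breakpoints. Hence $v$ differs from its quadratic Taylor polynomial by at most $M_3|s|^3$ for $|s|\le1$, with a uniform constant $M_3$. Property (A) follows with $n=2$ and $\rho=\min\{1,(\gamma_0/(2M_3))^{1/3}\}$.

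For $\gamma_0\le1$ and $\Gamma/\gamma_0$ bounded, every switch with $|\beta_1-\beta_0||x_2|\ge\gamma_0$ is therefore detected at noise of order $\gamma_0\min\{T,\gamma_0^{1/3}\}$. This order is optimal when $T=O(\gamma_0^{1/3})$. For longer bits we have not proved optimality for the piecewise linear circuit.

\section{Comparison with other attack methods}
\label{sec:comparison}

The zero-crossing attack \cite{yang95} and its extension \cite{AL} compare the periods of two attractors. Spectrograms \cite{yang98}, power analysis \cite{power} and return maps \cite{perez,return} compare other features. Each needs its chosen feature to change with the bit, and needs time to observe it. Theorem~1 needs only that the two plaintexts give distinguishable ciphertexts. It also covers the countermeasure of \cite{bu}, in which the output is multiplied by a further secret signal, since this adds only finitely many analytic variables. The older attacks are cheaper, and for long bits their averaging may tolerate more noise in practice.

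Parameter estimation recovers the key from derivatives of the output \cite{vaidya} or by adaptive synchronization \cite{dedieu,liu}. The phase cipher has also been broken by a reduced key search \cite{phasebreak}. The closest general result is that of Anstett, Mill\'erioux and Bloch \cite{anstett}, who use identifiability to show that polynomial schemes are weak against known-plaintext attacks. Theorems~1 and~2 use only ciphertext and allow noise. They remain valid when the key is poorly determined or cannot be determined at all.

Learning methods can demodulate very noisy signals. The recent neural demodulator of \cite{kozlenko}, for example, is trained on known parameter values of the logistic map and evaluated experimentally. The present attack needs no training, and its guarantee holds for each switch.

Detection of switching events was proposed by Storm and Freeman \cite{storm}. Rejecting a model that cannot explain the data within a noise bound is the method of model invalidation \cite{ozay}, and change points of differential equations are studied statistically in \cite{zhang}. The mathematical sources of Lemmas~1 and~2 are \cite{NY,RY}, and Sontag \cite{sontag} used analyticity to bound the number of experiments needed for identification. The filter belongs to the tradition of edge detectors \cite{gelb,mhaskar}. We know of no earlier proof that, for every analytic generator, an attacker comes within a constant factor of the informed receiver, or of the matching bounds in Theorems~3 and~4 for these ciphers.

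The method has limits. The constant $\kappa$ may be very small, and it decreases with the receiver's delay. The exponent in Theorem~2 grows with the dimension. Noise inside the generator, discrete maps and delay equations are not treated. Schemes that also switch when the bit does not change \cite{xu} reveal their switching times, but these alone need not give the message.

\section{Conclusion}
\label{sec:conclusion}

The short-time misfit gives a ciphertext-only attack on binary parameter modulation for every finite-dimensional analytic generator. Against a receiver with bounded delay, the attacker loses only a constant factor in noise tolerance. For a fixed polynomial design, the attack runs in time polynomial in the key precision. If the equations are hidden as well, a linear filter loses at most a power of a logarithm, and this loss is necessary. Within a given analytic design, therefore, neither longer keys, weaker modulation nor shorter bits can give the legitimate receiver more than a bounded advantage.

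\end{document}
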